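\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\ff}{\varphi}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{A short proof of the universal sampling discretization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Phi_N$ be a uniformly bounded Riesz basis with $N$ elements and let $1\le p\le 2$. Dai and Temlyakov proved that one set of $m\ll v(\log N)^2(\log 2v)^2$ points discretizes the $L_p$ norm of all linear combinations of $v$ elements of $\Phi_N$. We give a short proof which quotes only Hoeffding's inequality. We compare the empirical and the true distribution functions at a single height, in a way that does not involve $p$, and then rescale and integrate. The argument gives the better bound $m\ll v(\log N)(\log 2v)^2$, and $m\ll v(\log N)(\log 2v)$ for each fixed $p\in[1,2)$.
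\end{abstract}

{\it MSC classification:} Primary 65J05; Secondary 41A46, 65D30.

\section{Introduction}\label{I}

In sparse approximation the approximant is built from a few elements of a large dictionary, and we do not know in advance which elements will be used. If its norm is to be computed from point values, then the points must suit all the possible choices at once. This leads to universal discretization. An account of the subject can be found in the survey \cite{DKT}.

Let $(\Omega,\mu)$ be a probability space. Functions are real valued, measurable and defined everywhere. We write $\|f\|_p$ for the norm in $L_p(\Omega,\mu)$, $p<\infty$, and $\|f\|_\infty:=\sup_\Omega|f|$. A system $\Phi_N=\{\ff_j\}_{j=1}^N$, $N\ge2$, is a {\it uniformly bounded Riesz basis} of its span $X_N$ if $\|\ff_j\|_\infty\le1$ for all $j$ and, for some $0<R_1\le R_2$ and all real $a_j$,
\begin{equation}\label{Riesz}
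R_1\Bigl(\sum_{j=1}^N|a_j|^2\Bigr)^{1/2}\le\Bigl\|\sum_{j=1}^Na_j\ff_j\Bigr\|_2\le R_2\Bigl(\sum_{j=1}^N|a_j|^2\Bigr)^{1/2}.
\end{equation}
Put $K:=R_1^{-2}$ and note that $K\ge1$. By $\Sigma_v=\Sigma_v(\Phi_N)$ we denote the set of sums $\sum a_j\ff_j$ with at most $v$ nonzero coefficients.

\medskip
{\bf The problem of universal discretization.} For given $p$, $v$ and $\e\in(0,1)$, find points $\xi^1,\dots,\xi^m\in\Omega$, with $m$ as small as possible, such that
\begin{equation}\label{UD}
(1-\e)\|f\|_p^p\le\frac1m\sum_{j=1}^m|f(\xi^j)|^p\le(1+\e)\|f\|_p^p,\qquad\forall f\in\Sigma_v .
\end{equation}

Necessarily $m\ge v$. Dai and Temlyakov showed that this is the right order up to logarithms.

\begin{Theorem}\textnormal{\cite[Theorem 1.3]{DT}}\label{TDT}
Let $\Phi_N$ be a uniformly bounded Riesz basis, $1\le p\le2$ and $1\le v\le N$. Then \eqref{UD} holds with $\e=1/2$ for some points $\xi^1,\dots,\xi^m$, where
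$$
m\le C(p,R_1,R_2)\,v(\log N)^2(\log(2v))^2 .
$$
\end{Theorem}

The proof in \cite{DT} has five components: greedy approximation in smooth Banach spaces, a bound for entropy numbers through best $m$-term approximations, an entropy inequality leading from $p=2$ to $p<2$, a preliminary discretization of the whole space $X_N$, and a conditional theorem proved by chaining. The same scheme was used in \cite{DT2} to show that about $v(\log N)(\log v)^2\log(v\log N)$ random points suffice. Kosov and Temlyakov \cite{KT} derived a close bound from general estimates of the discretization error. Dai, Kosov and Murasko \cite{DKM} obtained $v(\log N)(\log v)^2\log\log v$ by generic chaining.

More is known for $p=2$, where \eqref{UD} is a form of the restricted isometry property. Haviv and Regev \cite{HR}, following Bourgain \cite{B}, proved the bound $v(\log N)(\log v)^2$ for bounded unitary matrices by elementary means; see \cite{BDJR} for Riesz systems. Burstein, Iosevich and Krause \cite{BIK} recently removed one factor $\log v$ for orthogonal matrices with unimodular entries.

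In this paper we give a direct proof of the following statement.

\begin{Theorem}\label{Main}
Let $\Phi_N$ be a uniformly bounded Riesz basis, $1\le p\le2$, $1\le v\le N$ and $\e\in(0,1)$. Set
$$
\Lambda:=\min\Bigl\{\log(2Kv),\ \frac1{2-p}\Bigr\},
$$
where $1/0:=\infty$. If
\begin{equation}\label{m}
m\ge C\e^{-4}\Lambda Kv(\log N)\log(2Kv/\e),
\end{equation}
then independent random points $\xi^1,\dots,\xi^m$ with distribution $\mu$ satisfy \eqref{UD} with probability at least $1-4\exp\bigl(-c\e^4m/(\Lambda Kv)\bigr)>0$. The constants $C,c>0$ are absolute.
\end{Theorem}

With $\e=1/2$ we get points satisfying \eqref{UD} whose number is at most $C(R_1)v(\log N)(\log(2v))^2$. Thus Theorem \ref{Main} contains Theorem \ref{TDT}, with a factor $\log N$ to spare. For fixed $\e$ and $K$ it also improves the bound of \cite{DKM}, although the dependence on $\e$ is better there.

The simplification comes from the fact that $\Sigma_v$ is a cone. It is enough to compare the distribution functions of $f\in\Sigma_v$ at one height, provided that the error is proportional to a suitable functional $\rho(f)$. All other heights are reached by passing to $f/t$. Hence we need nets of only one accuracy, and approximants of different accuracies never have to be combined. The nets are built by a short induction, and $p$ appears only in the last integration. None of the five results listed above is used.

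Several ingredients are borrowed. Approximation by random averages is Maurey's empirical method \cite{P}. From \cite[Section 3]{HR}, the closest earlier argument, we take the idea of allowing an exceptional set that is small for both the true and the empirical measure, and the use of a Chernoff bound with mixed relative and absolute error. Refining a net by means of the inclusion $\Sigma_v-\Sigma_v\subset\Sigma_{2v}$ is an idea from \cite[Lemma 3.1]{DT}, which adapts a lemma of \cite{DPSTT}. The use of level sets in such problems goes back to \cite{BLM}. Lemma \ref{L2} below is akin to the margin bounds of learning theory \cite{SFBL}, and uniform tail estimates were integrated to give $L_p$ norms in \cite{M}. What we add is the functional $\rho$, the induction in Lemma \ref{L1}, and the reduction to one height.

The nets are constructed in Section \ref{X} and applied to distribution functions in Section \ref{Y}. Theorem \ref{Main} is deduced in Section \ref{Z}. Section \ref{R} contains remarks that are not needed for the proof. Logarithms are natural, $|G|$ is the number of elements of a finite set $G$, and constants $C$, $c$ are absolute unless their arguments are shown.

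\section{An entropy bound for approximation in measure}\label{X}

Set $H:=2Kv\ge2$. For $h=\sum a_j\ff_j$ write $\|h\|_A:=\sum|a_j|$. The Cauchy--Schwarz inequality and the left inequality in \eqref{Riesz} give
\begin{equation}\label{Nik}
\|h\|_\infty^2\le\|h\|_A^2\le H\|h\|_2^2,\qquad h\in\Sigma_{2v}.
\end{equation}
We make no other use of \eqref{Riesz}. Define
$$
\rho(f):=\int_\Omega\min\{|f|^2,|f|^{1/2}\}\,d\mu,\qquad
W_k:=\{f\in\Sigma_v:\ H\rho(f)\le2^k\},\quad k=0,1,\dots
$$
The sets $W_k$ increase and exhaust $\Sigma_v$. Clearly,
\begin{equation}\label{rho}
\int_\Omega\min\{|f|,1\}^2\,d\mu\le\rho(f),\qquad \rho(f/t)\le t^{-1/2}\rho(f)\quad\text{for }t\ge1 .
\end{equation}
We also have
\begin{equation}\label{W0}
\|f\|_\infty\le1,\qquad f\in W_0 .
\end{equation}
Indeed, if $f\in W_0$ and $M:=\|f\|_\infty>1$, then \eqref{Nik} and \eqref{rho} lead to the contradiction $1\le H\|f/M\|_2^2=H\rho(f/M)\le M^{-1/2}$.

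Recall Hoeffding's inequality \cite{H}: if $Y$ is the average of $n$ independent random variables with values in $[-B,B]$, then
$$
\PP\{|Y-\EE Y|>s\}\le2\exp\bigl(-ns^2/(2B^2)\bigr),\qquad s>0.
$$

\begin{Lemma}\label{L1}
Let $0<\delta\le1/(4H)$ and $\ell:=\lceil2^{10}\log(2/\delta)\rceil$. There are finite sets $G_k\subset X_N$, $k=0,1,\dots$, with
$$
\log|G_k|\le2^{k+1}\ell\log(2N)
$$
and with the following property. For every $f\in W_k$ and every probability measure $\nu$ on $\Omega$ there is $g\in G_k$ such that $\nu\{|f-g|>1\}\le\delta$.
\end{Lemma}

\begin{proof}
By \eqref{W0} we can take $G_0:=\{0\}$. Let $k\ge1$ and suppose that $G_{k-1}$ has been constructed. If $f\in W_k$, then $f/4\in W_{k-1}$ by \eqref{rho}. Hence, by the induction hypothesis with $\nu=\mu$, the sets
$$
V_g:=\bigl\{f\in W_k:\ \mu\{|f-4g|>4\}\le\delta\bigr\},\qquad g\in G_{k-1},
$$
cover $W_k$. Fix an element $f_g$ in each nonempty $V_g$. Put $B:=2^{(k+9)/2}$ and $n:=2^k\ell$, and let $G_k$ consist of all the functions
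$$
f_g+\frac1n\sum_{i=1}^nz_i,\qquad z_1,\dots,z_n\in\{\pm B\ff_1,\dots,\pm B\ff_N\}.
$$
Then $|G_k|\le(2N)^n|G_{k-1}|$, which gives the bound on the cardinality.

Let $f\in V_g$ and $h:=f-f_g$. We have $h\in\Sigma_{2v}$ and $\mu\{|h|>8\}\le2\delta\le1/(2H)$. Therefore, by \eqref{Nik},
$$
\int_{\{|h|>8\}}|h|^2\,d\mu\le\frac{\|h\|_\infty^2}{2H}\le\frac12\|h\|_2^2 .
$$
On the set $\{|h|\le 8\}$ we have $|h|\le8\min\{|f|,1\}+8\min\{|f_g|,1\}$. Thus \eqref{Nik} and \eqref{rho} give
$$
\|h\|_A^2\le H\|h\|_2^2\le2H\int_{\{|h|\le8\}}|h|^2\,d\mu\le2^8H\bigl(\rho(f)+\rho(f_g)\bigr)\le B^2 .
$$
So $h$ is a convex combination of the functions $\pm B\ff_j$, that is, the mean of a random element of this finite set. Let $Y$ be the average of $n$ independent copies of that element. By Hoeffding's inequality, for every $x\in\Omega$,
$$
\PP\{|h(x)-Y(x)|>1\}\le2\exp\bigl(-n/(2B^2)\bigr)=2\exp(-2^{-10}\ell)\le\delta .
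$$
Integrating with respect to $\nu$, we see that $\nu\{|h-Y|>1\}\le\delta$ for some realization of $Y$. Then $f_g+Y\in G_k$ is the required approximant of $f$.
\end{proof}

\section{A step from nets to distribution functions}\label{Y}

Let $\xi^1,\dots,\xi^m$ be independent with distribution $\mu$, and let $\mu_m$ be the empirical measure, $\mu_m(U):=|\{j:\xi^j\in U\}|/m$. The sets $G_k$ do not depend on $\nu$, so in Lemma \ref{L1} we are free to choose $\nu$ after the points have been drawn.

\begin{Lemma}\label{L2}
Let $\delta$ and $\ell$ be as in Lemma \ref{L1}, let $0<\tau\le1/2$ and $T:=1/\tau$. Assume that
\begin{equation}\label{m2}
\tau\delta m\ge4\ell\log(2N).
\end{equation}
Then, with probability at least $1-4e^{-\tau\delta m}>0$, every $f\in\Sigma_v$ satisfies
\begin{align}
\mu_m\{|f|>T+1\}&\le(1+\tau)\,\mu\{|f|>T-1\}+6\delta H\rho(f),\label{up}\\
\mu_m\{|f|>T-1\}&\ge(1-\tau)\,\mu\{|f|>T+1\}-6\delta H\rho(f).\label{low}
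\end{align}
\end{Lemma}

\begin{proof}
For a fixed measurable set $U$ and $|\lambda|\le1$ we have
$$
\EE e^{\lambda m\mu_m(U)}=\bigl(1+(e^\lambda-1)\mu(U)\bigr)^m\le e^{(\lambda+\lambda^2)m\mu(U)} .
$$
Markov's inequality with $\lambda=\pm\tau$ yields the Chernoff bound
$$
\PP\bigl\{|\mu_m(U)-\mu(U)|>\tau\mu(U)+s\bigr\}\le2e^{-\tau sm},\qquad s>0 .
$$
We apply it to the sets $U_g:=\{|g|>T\}$. By \eqref{m2} we have $\log|G_k|\le2^{k-1}\tau\delta m$. Hence the inequalities
\begin{equation}\label{good}
|\mu_m(U_g)-\mu(U_g)|\le\tau\mu(U_g)+2^k\delta,\qquad g\in G_k,\quad k\ge1,
\end{equation}
all hold outside an event of probability at most
$$
2\sum_{k\ge1}|G_k|e^{-2^k\tau\delta m}\le2\sum_{k\ge1}e^{-2^{k-1}\tau\delta m}\le4e^{-\tau\delta m}<1 .
$$

Fix points satisfying \eqref{good} and let $f\in\Sigma_v$. If $f\in W_0$, then all the sets in \eqref{up} and \eqref{low} are empty by \eqref{W0}. Otherwise let $k\ge1$ be the least index with $f\in W_k$, so that $2^k<2H\rho(f)$. Lemma \ref{L1} with $\nu=(\mu+\mu_m)/2$ provides $g\in G_k$ for which the set $E:=\{|f-g|>1\}$ satisfies $\mu(E)+\mu_m(E)\le2\delta$. Since
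$$
\{|f|>T+1\}\subset U_g\cup E,\qquad U_g\subset\{|f|>T-1\}\cup E,
$$
we obtain from \eqref{good}
\begin{align*}
\mu_m\{|f|>T+1\}&\le\mu_m(U_g)+\mu_m(E)\\
&\le(1+\tau)\,\mu\{|f|>T-1\}+(2^k+4)\delta,\\
\mu_m\{|f|>T-1\}&\ge\mu_m(U_g)-\mu_m(E)\\
&\ge(1-\tau)\,\mu\{|f|>T+1\}-(2^k+4)\delta .
\end{align*}
It remains to note that $2^k+4\le3\cdot2^k\le6H\rho(f)$.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{Z}

We use Lemma \ref{L2} with
$$
\tau:=\frac{\e}{11},\qquad\delta:=\frac{\tau^3}{96H\Lambda}.
$$
Since $\log2\le\Lambda\le\log H$, we have $\delta\le1/(4H)$ and $\ell\le C\log(H/\e)$. So \eqref{m} implies \eqref{m2}, and \eqref{up}, \eqref{low} hold on $\Sigma_v$ with the probability stated in the theorem. We show that they imply \eqref{UD}.

By homogeneity it suffices to consider $f\in\Sigma_v$ with $\|f\|_p=1$. Let $M:=\|f\|_\infty\ge1$. By \eqref{Nik} we have $M^2\le H\|f\|_2^2\le HM^{2-p}$, that is, $M^p\le H$.

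First, we check that
\begin{equation}\label{int}
I:=\int_0^M\rho(f/t)\,pt^{p-1}\,dt\le4\Lambda .
\end{equation}
We have $\rho(f/t)\le t^{-1/2}$ because $\int|f|^{1/2}d\mu\le1$, and $\rho(f/t)\le t^{-p}$ because $\min\{u^2,u^{1/2}\}\le u^p$ for $u\ge0$. Using the first bound for $t\le1$ and the second for $t>1$, we get
$$
I\le\frac p{p-1/2}+p\log M\le2+\log H\le4\log H .
$$
If $p<2$, then Fubini's theorem also gives
$$
I\le\int_\Omega|f|^p\,d\mu\int_0^\infty\min\{s^{-2},s^{-1/2}\}\,ps^{p-1}\,ds=\frac p{p-1/2}+\frac p{2-p}\le\frac4{2-p}.
$$
This proves \eqref{int}.

Second, we apply \eqref{up} and \eqref{low} to $f/t\in\Sigma_v$, multiply by $pt^{p-1}$ and integrate over $0<t<M$. For any probability measure $\nu$ and any $b\ge1$,
\begin{equation}\label{cake}
\int_0^M\nu\{|f|>bt\}\,pt^{p-1}\,dt=b^{-p}\int_\Omega|f|^p\,d\nu .
\end{equation}
Moreover, $6\delta HI\le\tau^3/4$ by \eqref{int}. Thus $S:=\frac1m\sum_{j=1}^m|f(\xi^j)|^p$ satisfies
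$$
\frac S{(T+1)^p}\le\frac{1+\tau}{(T-1)^p}+\frac{\tau^3}4,\qquad
\frac S{(T-1)^p}\ge\frac{1-\tau}{(T+1)^p}-\frac{\tau^3}4 .
$$
We have $(T\pm1)^p\le4\tau^{-2}$, $1+\tau\le(1-\tau)^{-1}$ and $(T+1)/(T-1)\le(1-\tau)^{-2}$. Hence
$$
(1-\tau)^5-\tau\le S\le(1-\tau)^{-5}+\tau .
$$
Finally, $(1-\tau)^5\ge1-5\tau\ge(1+10\tau)^{-1}$, since $\tau\le1/10$. Therefore $|S-1|\le11\tau=\e$. This proves Theorem \ref{Main}, and with it Theorem \ref{TDT}. \qed

\section{Concluding remarks}\label{R}

\begin{enumerate}
\item Lemma \ref{L2} does not involve $p$. So if $\Lambda$ is replaced by $\log(2Kv)$ in Theorem \ref{Main}, then the same points serve all $p\in[1,2]$ at once.

\item For complex functions and coefficients only the constants change. In Lemma \ref{L1} we use the $4N$ functions $\pm2B\ff_j$, $\pm2iB\ff_j$, apply Hoeffding's inequality to the real and imaginary parts, and take $\ell:=\lceil2^{13}\log(4/\delta)\rceil$.

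\item The same integration works for $2<p<\infty$. If $f\in\Sigma_v$ and $\|f\|_p=1$, then $\|f\|_2\le1$, so $M\le H^{1/2}$ and $\rho(f/t)\le t^{-2}$. For $b=T\pm1$ the identity \eqref{cake} remains true with the upper limit $M/(T-1)$, and with this limit
$$
I\le\frac p{p-2}H^{p/2-1}(T-1)^{2-p}.
$$
The additive error in the bounds for $S$ is then at most $C(p)\delta H^{p/2}\tau^{-2}$. Choosing $\tau=c(p)\e$ and $\delta=\tau^3H^{-p/2}$, we obtain \eqref{UD} with
$$
m\le C(p)\e^{-4}(Kv)^{p/2}(\log N)\log(2Kv/\e).
$$
This contains the bound $C\e^{-7}v^{p/2}(\log N)^2$, $C=C(p,R_1,R_2)$, of \cite[Section 6]{DT}.

\item Let $\Phi_N$ be the Walsh system on $N=2^n$ points, and let $v$ be a power of $2$ with $(\log N)^C\le v\le N^{1/2}$. Keep each point independently with probability $cN^{-1}v(\log v)(\log N)$. By \cite[Theorem 3.1]{BLLMR}, with probability $1-o(1)$ some nonzero $f\in\Sigma_v$ vanishes at all the kept points. This random set and the set $\{\xi^1,\dots,\xi^m\}$ are both uniformly distributed given their cardinalities. Hence the same conclusion holds for $m\le\frac c2v(\log v)(\log N)$ independent points. For fixed $p<2$, $\e$ and $K$, the order in \eqref{m} therefore cannot be improved in general for random points.
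\end{enumerate}

\end{document}
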